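\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dt}{\Delta^{\mathrm{trig}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tP}{\widetilde{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
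\numberwithin{equation}{section}

\begin{document}

\title[Orbit integrals for Heckman-Opdam functions]{Orbit integrals for Heckman-Opdam hypergeometric functions of complex multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun expressed the type $A$ Heckman-Opdam hypergeometric functions and multivariate Bessel functions of positive integer multiplicity $k$ as representation-valued integrals over dressing and coadjoint orbits of $U_N$. We extend both formulas to every complex $k$ with $\Re k>0$. The integrand is unchanged, and the compact orbit is replaced by an explicit cycle in its complexification. We also determine all pairs of a compact simple group and a constant multiplicity for which such a formula holds on the compact dressing orbit. Outside type $A$, it holds exactly for $k=1$ and $k=2$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

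The Heckman-Opdam hypergeometric functions interpolate the spherical functions of Riemannian symmetric spaces to arbitrary root multiplicity $k$. For most $k$ there is no symmetric space, and Harish-Chandra's integral over a compact group is not available. In \cite{Sun}, Sun found a substitute in type $A$ when $k$ is a positive integer. It is an integral over a dressing orbit of $U_N$ with values in a representation $W_{k-1}$, and it arises as a quasi-classical limit of the trace formula of Etingof-Kirillov~Jr.\ \cite{EK}.

In this paper we ask how far the two hypotheses of that result can be relaxed. We first remove the integrality of $k$. For non-integer $k$ the module $W_{k-1}$ does not integrate to $U_N$, and Sun's integrand is multivalued on the orbit. We construct a cycle in the complexified orbit, independent of $k$, on which the integrand has a single-valued branch, and we prove the formula on this cycle for all $\Re k>0$. We then consider other root systems. We prove the formula for every compact simple group at $k=2$, and we show that outside type $A$ no representation of the group yields it for any $k\neq1,2$.

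The rest of the introduction fixes notation, states the results, and compares them with earlier formulas.

\subsection{Heckman-Opdam hypergeometric functions}\label{ss:ho}

Let $R$ be a reduced root system with Weyl group $W$, and let $\rho$ be half the sum of the positive roots. Set
\[
\Dt(\lambda)=\prod_{\alpha>0}2\sinh\frac{(\alpha,\lambda)}{2},\qquad V_\alpha(\lambda)=\frac{(\alpha,\alpha)}{4\sinh^2((\alpha,\lambda)/2)}.
\]
Write $\FF_k(\lambda,s)$ for the hypergeometric function with constant multiplicity $k$, normalized by $\FF_k(0,s)=1$. Until Section \ref{sec:other}, and unless stated otherwise, $R$ is the root system of $\gl_N$ and $\lambda_1>\dots>\lambda_N$ are real. We use the following standard facts (see \cite[Part I]{HS}, \cite{Opd93, Opd95, Jeu}).

\begin{itemize}
\item[(F1)] $\FF_k(\lambda,s)$ is $W$-invariant in $s$ and holomorphic in $(k,s)$ for $\Re k>0$. The function $(\Dt)^k\FF_k$ is an eigenfunction of $\nabla_\lambda^2-k(k-1)\sum_{\alpha>0}V_\alpha$ with eigenvalue $(s,s)$. For $\gl_N$, adding $c$ to each $s_i$ multiplies $\FF_k$ by $e^{c\sum_i\lambda_i}$.
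\item[(F2)] For $k>0$ and $\kappa$ dominant integral, $\FF_k(\lambda,\kappa+k\rho)=P_\kappa(e^\lambda)/P_\kappa(1)$. Here $P_\kappa$ is the monic Jacobi polynomial, which for $\gl_N$ is the Jack polynomial with parameter $1/k$. If $d_j$ are the degrees of $W$ and $s=\kappa+k\rho$, then
\[
P_\kappa(1)=\prod_j\frac{\Gamma(k)}{\Gamma(d_jk)}\prod_{\alpha>0}\frac{\Gamma((s,\alpha^\vee)+k)}{\Gamma((s,\alpha^\vee))}.
\]
\item[(F3)] For $k>0$ we have $|\FF_k(\lambda,s)|\le|W|^{1/2}e^{|\lambda|\,|\Re s|}$.
\item[(F4)] The multivariate Bessel function $\BB_k(\lambda,s)$ is holomorphic in $(k,s)$ for $\Re k>0$. For $k>0$ it is the locally uniform limit of $\FF_k(\eps\lambda,s/\eps)$ as $\eps\to0$.
\end{itemize}

\subsection{Complexified orbits}\label{ss:orbits}

Let $\Lambda=e^\lambda$, viewed as a diagonal matrix, and let $\Delta(y)=\prod_{i<j}(y_i-y_j)$. The dressing orbit $\OO_\Lambda$ is the set of Hermitian matrices in the complex conjugacy class $\OO^\CC_\Lambda$ of $\Lambda$. Write $X_l$ for the upper left $l\times l$ block of $X$, with $\det X_0=1$. The class $\OO_\Lambda^\CC$ carries the holomorphic volume form
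\[
\omega=\pm(2\pi\ii)^{-N(N-1)/2}\,dX/dp,
\]
where $p$ is the characteristic polynomial and $dp$ is the volume form in its coefficients. By Weyl's integration formula, $\omega$ restricts on Hermitian matrices to the invariant measure of mass $\Delta(\Lambda)/\prod_{j<N}j!$, which is the Liouville measure of a coadjoint orbit. By \cite[Section 2]{Sun}, the Liouville measures of the coadjoint orbit $\OO_\lambda$ and the dressing orbit $\OO_\Lambda$ are therefore the restrictions of
\[
d\mu_\lambda=\omega\quad\text{on }\OO^\CC_\lambda,\qquad d\mu_\Lambda=\prod_{l<N}(\det X_l)^{-1}\,\omega\quad\text{on }\OO_\Lambda^\CC.
\]

For integer $k\ge1$, realize $W_{k-1}$ on polynomials of degree $N(k-1)$ in a row vector $x$, with action $(u\cdot w)(x)=\det(u)^{1-k}w(xu)$. Its zero weight space is spanned by $w_{k-1}=(x_1\cdots x_N)^{k-1}$ and is identified with $\CC$ by evaluation at $\one=(1,\dots,1)$. Sun integrates the equivariant map $u\Lambda u^{-1}\mapsto u\cdot w_{k-1}$.

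For an $l\times l$ matrix $X$, let $\KK(X,x)$ be the determinant with rows $xX^{l-1},\dots,xX,x$, and put $\KK(X)=\KK(X,\one)$. Since $\KK(u\Lambda u^{-1},x)=\Delta(\Lambda)\prod_i(xu)_i/\det u$, the value of the equivariant map at $x=\one$ is
\[
F_{k-1}(X)=\big(\KK(X)/\Delta(\Lambda)\big)^{k-1}.
\]
We use this formula for all complex $k$. Similarly, we put $f_{k-1}(X)=(\KK(X)/\Delta(\lambda))^{k-1}$ on $\OO_\lambda^\CC$.

To define the cycle, choose $r_1>\dots>r_{N-1}>\Lambda_1$ and $\pi/N>\vartheta_1>\dots>\vartheta_{N-1}>0$. Let $D_l$ be the closed triangle $\{|\arg z|\le\vartheta_l,\ \Re z\le r_l\}$. Let $C_l=\partial D_l\setminus\{0\}$, oriented counterclockwise. Define $\Sigma_\Lambda$ to be the set of $X\in\OO^\CC_\Lambda$ such that
\begin{itemize}
\item[(a)] for $l<N$, the block $X_l$ has $l$ distinct eigenvalues, all on $C_l$;
\item[(b)] for $l\le N$, the function $\one(z-X_l)^{-1}e_l$ has positive residue at each eigenvalue of $X_l$.
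\end{itemize}
Here $e_l$ is the last standard basis vector of $\CC^l$. Define $\Sigma_\lambda\subset\OO_\lambda^\CC$ in the same way, with $C_l$ the boundary of the half-strip $D_l=\{\Re z\le r_l,\ |\Im z|\le h_l\}$, where $r_1>\dots>r_{N-1}>\lambda_1$ and $h_1>\dots>h_{N-1}>0$.

In Section \ref{sec:geom} we show that these sets are cells of real dimension $N(N-1)$ on which $\KK$ does not vanish, and we orient them. We use the branch of $\log\KK$ which is real at the real matrices whose blocks have all eigenvalues on the vertical sides of the $C_l$. Powers of $\det X_l$ are products of principal powers of eigenvalues.

\subsection{The main results}\label{ss:main}

Our first two results extend \cite[Theorems 4.1 and 5.1]{Sun} to complex multiplicity. Put $c_N(k)=\prod_{j=1}^N\Gamma(k)/\Gamma(jk)$.

{\renewcommand{\thetheorem}{\ref{thm:trig}}
\begin{theorem}
For $\Re k>0$ and $\Re s_1>\dots>\Re s_N$, the integral below converges absolutely, and
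\[
\int_{\Sigma_\Lambda}F_{k-1}(X)\prod_{l=1}^N\Big(\frac{\det X_l}{\det X_{l-1}}\Big)^{s_l}d\mu_\Lambda
=c_N(k)\prod_{i<j}\frac{\Gamma(s_i-s_j)}{\Gamma(s_i-s_j-k+1)}\,\Dt(\lambda)^k\,\FF_k(\lambda,s).
\]
\end{theorem}
\addtocounter{theorem}{-1}}

{\renewcommand{\thetheorem}{\ref{thm:rat}}
\begin{theorem}
For $\Re k>0$ and $\Re s_1>\dots>\Re s_N$, the integral below converges absolutely, and
\[
\int_{\Sigma_\lambda}f_{k-1}(X)\,e^{\sum_ls_lX_{ll}}\,d\mu_\lambda=c_N(k)\prod_{i<j}(s_i-s_j)^{k-1}\,\Delta(\lambda)^k\,\BB_k(\lambda,s).
\]
\end{theorem}
\addtocounter{theorem}{-1}}

\begin{remark}
For integer $k$, the ratio of Gamma functions is $\prod_{a=1}^{k-1}(s_i-s_j-a)$, and the right sides are the values of Sun's integrals over the compact orbits. For non-integer $k>0$, the right sides are singular at $s_l=s_{l+1}$, while an integral over a compact cycle in the domain of the integrand is entire in $s$. A non-compact cycle is therefore necessary, and the region of convergence cannot be extended across a wall of the chamber. The other chambers are covered by the symmetry of $\FF_k$ and $\BB_k$ in $s$.
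\end{remark}

Now let $K$ be any simply connected compact simple group, with complexified Lie algebra $\fg$ and Cartan subalgebra $\fh$ of dimension $r$. For $\lambda$ dominant regular and $\Lambda=e^\lambda$, let $\OO_\Lambda=\{u\Lambda u^{-1}\mid u\in K\}$. Let $v_\mu$ be a unit highest weight vector of weight $\mu$, and let $\varpi_i$ be the fundamental weights. Set
\[
a(X)^s=\prod_i\langle v_{\varpi_i},Xv_{\varpi_i}\rangle^{(s,\alpha_i^\vee)},\qquad
d\mu_\Lambda=\frac{\Dt(\lambda)}{\prod_{\alpha>0}(\rho,\alpha^\vee)}\,a(X)^{-\rho}\,du,
\]
where $du$ is the Haar probability measure. For $SU_N$ these are the product of minors and the Liouville measure used above. For a finite-dimensional representation $V$ and a zero weight vector $v\in V[0]$, put $F_v(u\Lambda u^{-1})=uv$.

{\renewcommand{\thetheorem}{\ref{thm:other}}
\begin{theorem}
For $\Re k>0$, the following are equivalent.
\begin{enumerate}
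\item There are a representation $V$, a non-zero $v\in V[0]$, and a function $w:\fh^*\to V$ such that
\[
\int_{\OO_\Lambda}F_v(X)\,a(X)^s\,d\mu_\Lambda=\Dt(\lambda)^k\,\FF_k(\lambda,s)\,w(s)\qquad\text{for all $\lambda$ and $s$.}
\]
\item $k$ is an integer, and either $K$ has type $A$ or $k\le2$.
\end{enumerate}
In these cases one may take $v=w_{k-1}$ in type $A$, an invariant vector for $k=1$, and a generator of $\bigwedge^r\fh\subset\bigwedge^r\fg$ for $k=2$. For each of these choices,
\begin{equation}\label{eq:w}
w(s)=\prod_{j=1}^r\frac{\Gamma(k)}{\Gamma(d_jk)}\prod_{\alpha>0}\prod_{a=1}^{k-1}\big((s,\alpha^\vee)-a\big)\cdot v.
\end{equation}
\end{theorem}
\addtocounter{theorem}{-1}}

\begin{remark}
Theorem \ref{thm:other} concerns constant multiplicities and vector-valued identities in representations of $K$. We do not treat unequal multiplicities, identities for a single matrix element, or non-integrable modules outside type $A$.
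\end{remark}

\subsection{Existing integral formulas}

In type $A$, several integrals over triangular arrays are known for non-integer $k$. They include the Gelfand-Tsetlin integral of Borodin-Gorin \cite{BG}, the Euler type integral of Halln\"as-Ruijsenaars \cite{HR}, and a Mellin-Barnes integral; these are compared in \cite{BCDK, CK}. For all root systems and $k\ge0$, McSwiggen-Sahi \cite{MS} proved that $\FF_k$ is the Laplace transform of a positive measure, which they construct as a limit of discrete measures. Jiang-Jing-Liu-Wang \cite{JJLW} realized the corresponding rational measure through a Markov chain. None of these is an integral over an orbit, and to our knowledge Sun's formula has not previously been extended to non-integer $k$.

Vector-valued characters were related to Calogero-Moser operators with spin in \cite{EFK}. Other realizations of Heckman-Opdam functions by vector-valued spherical functions appear in \cite{Obl, OS}; in particular, \cite{Obl} reaches type $BC$ through symmetric pairs in general linear groups. The vector we use for $k=2$ satisfies the rank one condition which defines the single-petaled $K$-types of \cite{Oda}.

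Several of our tools are borrowed. Complex powers of $\KK$ occur in the radial part construction of Etingof-Ginzburg \cite{EG}. Residues were used as coordinates by Anderson \cite{And}. Our evaluation combines an integral of Okounkov-Olshanski \cite{OO} with the torus integral for Jack polynomials used in \cite{MY, AMOS}. Carlson's theorem is applied to Heckman-Opdam functions in a similar way in \cite{Ros, MS}.

\subsection{Outline of method and organization}

We supplement the eigenvalues of the blocks $X_l$ by the residues in condition (b). This gives coordinates on the complex orbit in which both $\KK$ and $\omega$ factor. Each level then contributes a Dirichlet integral and a loop integral, both of which send Jack polynomials to Jack polynomials. This proves Theorem \ref{thm:trig} on a lattice of $s$, and Carlson's theorem gives the remaining values. For general $K$, we show that a formula exists exactly when some zero weight vector has the same spin under every root subalgebra, and we determine when this happens.

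Section \ref{sec:geom} constructs the coordinates. Sections \ref{sec:trig}, \ref{sec:rat}, and \ref{sec:other} prove Theorems \ref{thm:trig}, \ref{thm:rat}, and \ref{thm:other}. Section \ref{sec:tech} contains the deferred proofs.

\section{Geometric setup}\label{sec:geom}

\subsection{Notations}

Put $\delta(y)=\prod_{i\ne j}(y_i-y_j)$ and $\sigma_l=s_l-s_{l+1}$. Let $\Conf_l$ be the set of $l$-tuples of distinct points of $C_l$, listed in their order along $C_l$. Let $\Theta_l=\{\theta\in\mathbb{R}_{>0}^l\mid\sum_j\theta_j=1\}$, with measure $d\theta=d\theta_1\cdots d\theta_{l-1}$. Both are open cells. We write $f\lesssim g$ if $f$ is at most a constant multiple of $g$.

\subsection{Adding a row and a column}

The coordinates come from iterating the following lemma.

\begin{lemma}\label{lem:step}
Let $Z$ be an $n\times n$ matrix with $\KK(Z)\ne0$. Let $q$ and $p$ be monic polynomials of degrees $n$ and $n+1$ with $\det q(Z)\ne0$. There is a unique $(n+1)\times(n+1)$ matrix $X$ with
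\[
X_n=Z,\qquad\det(z-X)=p(z),\qquad\one(z-X)^{-1}e_{n+1}=q(z)/p(z).
\]
Moreover,
\[
\KK(X)=(-1)^n\,\KK(Z)\,\frac{\det q(X)}{\det q(Z)},\qquad dX=\pm\frac{dZ\,dq\,dp}{\det q(Z)}.
\]
\end{lemma}
\begin{proof}
For an arbitrary matrix $X$, write
\[
g=\begin{pmatrix}I&0\\ \one&1\end{pmatrix},\qquad gXg^{-1}=\begin{pmatrix}Y&b\\ c&d\end{pmatrix},
\]
and set $Z=X_n$, $q(z)=\det(z-Y)$, and $p(z)=\det(z-X)$. Then $Z=Y+b\one$, and $(Z,b,c,d)$ are linear coordinates with Jacobian $\pm1$. The last row of $g$ is $\one$ and $ge_{n+1}=e_{n+1}$, so Cramer's rule gives $\one(z-X)^{-1}e_{n+1}=q/p$. Row reduction gives $\KK(X)=\KK(Y,c)$ and $\KK(Z)=\KK(Y,\one)$. We also have
\begin{align}
q(z)&=\det(z-Z)\big(1+\one(z-Z)^{-1}b\big),\label{eq:q}\\
\det(z-Z)&=q(z)\big(1-\one(z-Y)^{-1}b\big),\label{eq:Z}\\
p(z)&=q(z)\big(z-d-c(z-Y)^{-1}b\big).\label{eq:p}
\end{align}

Let $\KK^*=\det(Y^{n-1}b,\dots,Yb,b)$. If $Y$ has distinct eigenvalues $\nu_i$, then computing in an eigenbasis shows that
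\[
\KK(Y,x)\,\KK^*=\Delta(\nu)^2\prod_i\operatorname{Res}_{z=\nu_i}x(z-Y)^{-1}b
\]
for every row vector $x$. By (\ref{eq:Z}) and (\ref{eq:p}), the residues for $x=\one$ and $x=c$ are $-\det(\nu_i-Z)/q'(\nu_i)$ and $-p(\nu_i)/q'(\nu_i)$. Hence, with a common sign $\epsilon$ depending only on $n$,
\begin{equation}\label{eq:res}
\KK(Z)\,\KK^*=\epsilon(-1)^n\det q(Z),\qquad\KK(X)\,\KK^*=\epsilon\det q(X).
\end{equation}
These are polynomial identities, so they hold for all $X$. They give the formula for $\KK(X)$.

Now expand (\ref{eq:q}) at $z=\infty$. For fixed $Z$, the coefficients of $q$ are unitriangular affine functions of $\one Z^jb$ for $0\le j<n$. Thus $b\mapsto q$ is affine with determinant $\pm\KK(Z)$. In the same way, (\ref{eq:p}) shows that for fixed $(Z,b)$ the map $(c,d)\mapsto p$ is affine with determinant $\pm\KK^*$. By (\ref{eq:res}), the product of the two determinants is $\pm\det q(Z)$. This proves existence, uniqueness, and the formula for $dX$.
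\end{proof}

\subsection{Coordinates on the cycle}

Let $\Sigma$ be $\Sigma_\Lambda$ or $\Sigma_\lambda$, and let $y^N$ be $\Lambda$ or $\lambda$ accordingly. For $X\in\Sigma$, let $y^l$ be the eigenvalues of $X_l$, and let $\theta^l$ be the corresponding residues in (b). These residues sum to $\one e_l=1$. For $l<N$, define
\[
q_l(z)=\sum_{j=1}^{l+1}\theta_j^{l+1}\prod_{i\ne j}(z-y_i^{l+1}),\qquad H_l=\frac{\delta(y^l)}{\prod_jq_l(y^l_j)}.
\]
As in the Gauss-Lucas theorem, the roots $\nu^l$ of $q_l$ lie in the convex hull of $y^{l+1}$. They therefore lie in the interior of $D_l$, and $H_l$ is finite and non-zero.

\begin{prop}\label{prop:coords}
The map $X\mapsto(y^l,\theta^{l+1})_{l<N}$ is a piecewise smooth homeomorphism from $\Sigma$ onto $\prod_{l<N}\Conf_l\times\Theta_{l+1}$. In these coordinates,
\[
\KK(X)=\Delta(y^N)^2\prod_{l<N}\Big(H_l\prod_j\theta_j^{l+1}\Big),\qquad
\omega=\pm\Delta(y^N)\prod_{l<N}H_l\,\frac{dy^l}{(2\pi\ii)^l}\,d\theta^{l+1}.
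\]
\end{prop}
\begin{proof}
Given the coordinates, put $p_l(z)=\prod_j(z-y^l_j)$. Start from $X_1=y^1_1$, for which $\KK(X_1)=1$, and apply Lemma \ref{lem:step} to $(X_l,q_l,p_{l+1})$ for $l=1,\dots,N-1$. At each step,
\[
\det q_l(X_l)=\prod_jq_l(y_j^l)\ne0,\qquad\det q_l(X_{l+1})=\delta(y^{l+1})\prod_j\theta_j^{l+1}\ne0,
\]
so $\KK(X_{l+1})\neq0$ and the construction continues. It produces the unique $X\in\Sigma$ with the given coordinates, and $X$ is a rational function of them.

Multiplying the formulas for $\KK$ and using $(-1)^{N(N-1)/2}\delta(y^N)=\Delta(y^N)^2$ gives the first identity. The second follows by multiplying the formulas for $dX$ and substituting $dp_l=\pm\Delta(y^l)\,dy^l$ and $dq_l=\pm\Delta(y^{l+1})\,d\theta^{l+1}$.
\end{proof}

We orient $\Sigma$ so that the sign in $\omega$ is $+$ when each $y_j^l$ runs counterclockwise. To describe the branch, define $\log(y-\nu)$ continuously for $y\in C_l$ and $\nu$ in the interior of $D_l$, taking the principal value when $y$ is on the vertical side. Define $\log\delta$ continuously on $\Conf_l$, taking it to be real when all points are on the vertical side, where $\delta>0$. Set
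\begin{equation}\label{eq:branch}
\log H_l=\log\delta(y^l)-\sum_{i,j}\log(y_j^l-\nu_i^l).
\end{equation}
By uniqueness, $X$ is real exactly when all $p_l$ and $q_l$ are real. If in addition the $y^l_j$ are on the vertical sides, then (\ref{eq:branch}) is real. So (\ref{eq:branch}) gives the branch of $\log\KK$ specified in Section \ref{ss:orbits}, and
\begin{equation}\label{eq:form}
\Big(\frac{\KK(X)}{\Delta(y^N)}\Big)^{k-1}\omega=\Delta(y^N)^k\prod_{l<N}\Big(H_l^k\,\frac{dy^l}{(2\pi\ii)^l}\prod_j(\theta_j^{l+1})^{k-1}\,d\theta^{l+1}\Big).
\end{equation}
Since $C_l$ is a convex curve traversed once, $\Im\log H_l$ is bounded.

\section{The trigonometric case}\label{sec:trig}

\subsection{Statement of the result}

Define
\[
\Psi_k(\lambda,s)=\int_{\Sigma_\Lambda}F_{k-1}(X)\prod_{l=1}^N\Big(\frac{\det X_l}{\det X_{l-1}}\Big)^{s_l}d\mu_\Lambda.
\]

\begin{theorem}\label{thm:trig}
For $\Re k>0$ and $\Re s_1>\dots>\Re s_N$, the integral $\Psi_k(\lambda,s)$ converges absolutely, and
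\begin{equation}\label{eq:main}
\Psi_k(\lambda,s)=c_N(k)\prod_{i<j}\frac{\Gamma(s_i-s_j)}{\Gamma(s_i-s_j-k+1)}\,\Dt(\lambda)^k\,\FF_k(\lambda,s).
\end{equation}
\end{theorem}

Convergence requires an argument because all the contours meet at $0$, where $H_l$ is unbounded. We prove the following lemma in Section \ref{ss:conv}.

\begin{lemma}\label{lem:conv}
The integral $\Psi_k(\lambda,s)$ converges absolutely and is holomorphic in $(k,s)$ on the domain of Theorem \ref{thm:trig}.
\end{lemma}

\subsection{Two integrals of Jack polynomials}

Let $k\ge1$ be real, let $\kappa$ be a partition with at most $l$ parts, and write $\tP_\kappa=P_\kappa/P_\kappa(1)$ in any number of variables. Okounkov-Olshanski \cite[Section 6]{OO} proved that for real $\xi_1>\dots>\xi_{l+1}$,
\[
\int_{\xi_1>\nu_1>\xi_2>\dots>\nu_l>\xi_{l+1}}P_\kappa(\nu)\,\Delta(\nu)\prod_{i,j}|\xi_i-\nu_j|^{k-1}d\nu
\]
is a constant multiple of $\Delta(\xi)^{2k-1}P_\kappa(\xi)$. We need this in the following form.

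\begin{lemma}\label{lem:dir}
For $\xi\in\CC^{l+1}$ and $\theta\in\Theta_{l+1}$, let $\nu$ be the roots of $\sum_j\theta_j\prod_{i\ne j}(z-\xi_i)$. Then
\[
\int_{\Theta_{l+1}}\tP_\kappa(\nu)\prod_j\theta_j^{k-1}\,d\theta=\frac{\Gamma(k)^{l+1}}{\Gamma((l+1)k)}\,\tP_\kappa(\xi).
\]
\end{lemma}
\begin{proof}
For real decreasing $\xi$, the map $\theta\mapsto\nu$ is a bijection onto the interlacing sequences. It satisfies $\Delta(\nu)\,d\nu=\Delta(\xi)\,d\theta$ and $\prod_{i,j}|\xi_i-\nu_j|=\Delta(\xi)^2\prod_j\theta_j$. So the two sides are proportional for such $\xi$. Both are polynomials in $\xi$, and they agree at $\xi=\one$ by Dirichlet's integral.
\end{proof}

The second integral is obtained in Section \ref{ss:loop} by deforming $C_l$ to a circle.

\begin{lemma}\label{lem:loop}
Let $\nu_1,\dots,\nu_l$ lie in the interior of $D_l$, and let $H=\delta(y)/\prod_{i,j}(y_j-\nu_i)$ with the branch (\ref{eq:branch}). Then
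\[
\int_{\Conf_l}H^k\prod_jy_j^{k-1}\,P_\kappa(y)\,\frac{dy}{(2\pi\ii)^l}=b_\kappa P_\kappa(\nu),\qquad
b_\kappa=\prod_{i=1}^l\frac{\Gamma(\kappa_i+k(l+1-i))}{\Gamma(k)\,\Gamma(\kappa_i+k(l-i)+1)}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:trig}}

By Lemma \ref{lem:conv} and (F1), it suffices to treat real $k\ge1$ and $\Re\sigma_l\ge k$. Adding $c$ to each $s_i$ multiplies both sides of (\ref{eq:main}) by $(\det\Lambda)^c$, so we may assume $s_N=-k(N-1)/2$. Then $\Delta(\Lambda)^k(\det\Lambda)^{s_N}=\Dt(\lambda)^k$. By (\ref{eq:form}) and Fubini's theorem, $\Psi_k(\lambda,s)=\Dt(\lambda)^kG_N(\Lambda)$, where $G_1=1$ and
\begin{equation}\label{eq:rec}
G_{l+1}(y^{l+1})=\int_{\Theta_{l+1}}\bigg(\int_{\Conf_l}H_l^k\prod_j(y_j^l)^{\sigma_l-1}\,G_l(y^l)\,\frac{dy^l}{(2\pi\ii)^l}\bigg)\prod_j(\theta_j^{l+1})^{k-1}\,d\theta^{l+1}.
\end{equation}

Suppose first that each $\sigma_l-k$ is a non-negative integer. Then $s=\kappa+k\rho$ for a partition $\kappa$ with $\kappa_N=0$. Put $\kappa^{(l)}=(\kappa_1-\kappa_l,\dots,\kappa_{l-1}-\kappa_l)$. We claim that $G_l=\gamma_l\tP_{\kappa^{(l)}}$, where $\gamma_1=1$ and
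\[
\gamma_{l+1}=\gamma_l\,\frac{\Gamma(k)}{\Gamma((l+1)k)}\prod_{i=1}^l\frac{\Gamma(s_i-s_{l+1})}{\Gamma(s_i-s_{l+1}-k+1)}.
\]
Assume this for $l$. Since $\sigma_l=\kappa_l-\kappa_{l+1}+k$, in $l$ variables we have
\[
\prod_jy_j^{\sigma_l-1}\,\tP_{\kappa^{(l)}}(y)=\prod_jy_j^{k-1}\,\tP_{\kappa^{(l+1)}}(y).
\]
Apply Lemma \ref{lem:loop} to the inner integral in (\ref{eq:rec}) and Lemma \ref{lem:dir} to the outer one. As $\kappa_i^{(l+1)}+k(l+1-i)=s_i-s_{l+1}$, this gives the claim for $l+1$. By (F2), the case $l=N$ is (\ref{eq:main}).

We now use Carlson's theorem. It states that a holomorphic function on $\Re z\ge0$ vanishes identically if it vanishes at the non-negative integers and is $O(e^{A\Re z+\tau|\Im z|})$ for some $A$ and some $\tau<\pi$. Put $z_l=\sigma_l-k$. The contour $C_l$ is bounded, $|\arg y|\le\vartheta_l$ on it, and the integral converges absolutely at $z=0$. Hence for $\Re z_l\geq0$,
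\[
|\Psi_k(\lambda,s)|\lesssim\prod_{l<N}e^{A\Re z_l+l\vartheta_l|\Im z_l|},\qquad\text{with }l\vartheta_l<\pi.
\]
The right side of (\ref{eq:main}) obeys a bound of the same form by (F3), since the ratios of Gamma functions grow polynomially. Applying Carlson's theorem to the difference, in one variable $z_l$ at a time, completes the proof.\qed

\section{The rational case}\label{sec:rat}

\subsection{Statement of the result}

Define
\[
\psi_k(\lambda,s)=\int_{\Sigma_\lambda}f_{k-1}(X)\,e^{\sum_ls_lX_{ll}}\,d\mu_\lambda.
\]

\begin{theorem}\label{thm:rat}
For $\Re k>0$ and $\Re s_1>\dots>\Re s_N$, the integral $\psi_k(\lambda,s)$ converges absolutely, and
\[
\psi_k(\lambda,s)=c_N(k)\prod_{i<j}(s_i-s_j)^{k-1}\,\Delta(\lambda)^k\,\BB_k(\lambda,s).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thm:rat}}

In our coordinates, $\sum_ls_lX_{ll}=s_N\sum_i\lambda_i+\sum_{l<N}\sigma_l\sum_jy_j^l$. The distance from $C_l$ to the roots $\nu^l$ is bounded below, so $H_l$ grows at most polynomially. By (\ref{eq:form}), the integral converges absolutely and is holomorphic in $(k,s)$. We may therefore assume that $k$ and $s$ are real.

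For small $\eps>0$, apply Theorem \ref{thm:trig} with $\Lambda=1+\eps\lambda$, spectral parameter $s/\eps$, and the triangles with vertices $0$ and $1+\eps(r_l\pm\ii h_l)$. Substitute $y=1+\eps w$, and put $M=N(N-1)/2$. The factors $\Delta(\Lambda)$, $\prod_lH_l$, and $\prod_ldy^l$ scale by $\eps^M$, $\eps^{-M}$, and $\eps^M$. So $\eps^{-M}$ times the left side of (\ref{eq:main}) is the integral of (\ref{eq:form}), written in the variables $w$ with $w^N=\lambda$, against
\[
\prod_i(1+\eps\lambda_i)^{s_N/\eps}\prod_{l<N}\prod_j(1+\eps w_j^l)^{\sigma_l/\eps-1}.
\]
Here $w^l_j$ runs over the boundary of the triangle with vertices $-1/\eps$ and $r_l\pm\ii h_l$.

Parametrize the long sides by $x=\Re w$. As $\eps\to0$, the contours and the integrand converge pointwise to those of $\psi_k$. Uniformly in small $\eps$, we have $|w_j^l-\nu_i^l|\gtrsim1+\eps x_j^l$ and $|1+\eps w_j^l|\le(1+\eps x_j^l)(1+O(\eps))$. We also have
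\[
(1+\eps x)^{\sigma_l/\eps-1-lk}\lesssim e^{\sigma_lx/2}\qquad\text{for }-1/\eps<x\le r_l.
\]
The integrand is thus dominated by a polynomial in the $|x_j^l|$ times $\prod e^{\sigma_lx_j^l/2}\prod(\theta_j^{l+1})^{k-1}$, and the integral tends to $\psi_k(\lambda,s)$. By Stirling's formula and (F4), $\eps^{-M}$ times the right side of (\ref{eq:main}) tends to the claimed value.\qed

\section{Other root systems}\label{sec:other}

\subsection{Statement of the result}

Let $K$ be as in Section \ref{ss:main}, and write $\Psi_v(\lambda,s)=\int_{\OO_\Lambda}F_v(X)a(X)^sd\mu_\Lambda$.

\begin{theorem}\label{thm:other}
Let $\Re k>0$. An identity $\Psi_v(\lambda,s)=\Dt(\lambda)^k\FF_k(\lambda,s)\,w(s)$ with $v\ne0$ exists if and only if $k$ is an integer and either $K$ has type $A$ or $k\le2$. For the vectors $v$ listed in Section \ref{ss:main}, it holds with $w(s)$ given by (\ref{eq:w}).
\end{theorem}

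\subsection{Vectors of constant spin}

For each root $\alpha$, choose an $\fsl_2$-triple $(e_\alpha,h_\alpha,f_\alpha)$ and put $\Omega_\alpha=\frac12(e_\alpha f_\alpha+f_\alpha e_\alpha)$. The eigenvalues of $\Omega_\alpha$ on $V[0]$ have the form $m(m+1)$ with $m$ a non-negative integer. We say that a non-zero $v\in V[0]$ has \emph{spin $m$} if $\Omega_\alpha v=m(m+1)v$ for every $\alpha$.

An invariant vector has spin $0$, and $w_m$ has spin $m$ in type $A$. A generator of $\bigwedge^r\fh$ has spin $1$ in every type. Indeed, it is the wedge product of $h_\alpha$ with a basis of $\ker\alpha$, and $\ker\alpha$ commutes with the triple. The next proposition, proved in Section \ref{ss:spin}, shows that no other spins occur.

\begin{prop}\label{prop:spin}
If $\fg$ is not of type $A$, then no finite-dimensional representation contains a vector of spin $m\ge2$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:other}}

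In view of Proposition \ref{prop:spin}, it suffices to show that the identity holds if and only if $v$ has spin $k-1$, and to compute $w(s)$ in that case.

Let $s=\mu+\rho$ with $\mu$ dominant integral. Then $a(X)^\mu=\langle v_\mu,Xv_\mu\rangle$, so
\begin{equation}\label{eq:poly}
\Psi_v(\lambda,s)=\frac{\Dt(\lambda)}{\prod_{\alpha>0}(\rho,\alpha^\vee)}\int_K\langle v_\mu,ue^\lambda u^{-1}v_\mu\rangle\,uv\,du.
\end{equation}
We use the radial part of the Casimir operator for the conjugation action (see \cite{EFK}). It shows that $\Dt(\lambda)\langle v_\mu,ue^\lambda u^{-1}v_\mu\rangle$ is an eigenfunction of $\nabla_\lambda^2-\sum_{\alpha>0}V_\alpha\Omega_\alpha$ with eigenvalue $(s,s)$, where $\Omega_\alpha$ acts by right differentiation in $u$. Integrating by parts on $K$ gives
\begin{equation}\label{eq:pde}
\big(\nabla_\lambda^2-(s,s)\big)\Psi_v=\sum_{\alpha>0}V_\alpha\,\Psi_{\Omega_\alpha v}.
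\end{equation}

\noindent\textit{1. The identity forces constant spin:} Suppose the identity holds, and fix a dominant regular $\lambda$. By (\ref{eq:pde}) and (F1), we have $\Psi_{v'}(\lambda,(n+1)\rho)=0$ for all integers $n\ge0$, where
\[
v'=\sum_{\alpha>0}V_\alpha(\lambda)\big(\Omega_\alpha-k(k-1)\big)v\in V[0].
\]
The positive function $\langle v_\rho,ue^\lambda u^{-1}v_\rho\rangle$ attains its maximum exactly on the maximal torus. Its normalized $n$-th powers concentrate there as $n\to\infty$, so (\ref{eq:poly}) gives $v'=0$. The functions $V_\alpha$ have poles on distinct hyperplanes and are linearly independent. Varying $\lambda$, we obtain $\Omega_\alpha v=k(k-1)v$ for all $\alpha$. Since $\Re k>0$, it follows that $k$ is an integer and $v$ has spin $k-1$.

\noindent\textit{2. Constant spin gives the identity:} Let $v$ have spin $m=k-1$, and let $s=\kappa+k\rho$ with $\kappa$ dominant integral. By (\ref{eq:poly}), $\Psi_v$ is a finite sum of exponentials in $\lambda$ with exponents in the convex hull of $Ws$. Each reflection acts on $v$ by $(-1)^m$, so $\Psi_v$ transforms under $W$ by the $k$-th power of the sign character.

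The coefficient of $e^{(s,\lambda)}$ in $\Psi_v$ is
\[
\prod_{\alpha>0}(\rho,\alpha^\vee)^{-1}\int_K|\langle v_\mu,uv_\mu\rangle|^2\,uv\,du.
\]
In coordinates on the open Bruhat cell, this is Harish-Chandra's $c$-function of the complex group for the $K$-type $V$, applied to $v$. By the Gindikin-Karpelevich factorization \cite{Sch}, this operator on $V[0]$ is, up to a constant independent of $V$, an ordered product over $\alpha>0$ of the operators
\[
\int_{SU_2^\alpha}|u_{11}|^{2(\sigma-1)}\,u\,du,\qquad\sigma=(s,\alpha^\vee),
\]
where $SU_2^\alpha$ is the root subgroup. Each of them multiplies $v$ by
\[
\gamma_\alpha=\int_0^1t^{\sigma-1}\mathsf{P}_m(2t-1)\,dt=\frac{(\sigma-1)\cdots(\sigma-m)}{\sigma(\sigma+1)\cdots(\sigma+m)},
\]
where $\mathsf P_m$ is the Legendre polynomial. Taking $V$ trivial and using Schur orthogonality and Weyl's dimension formula shows that the constant is $1$. The coefficient is therefore $\prod_{\alpha>0}\gamma_\alpha\cdot v$.

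Consider the difference $\Psi_v-\prod_{\alpha>0}\gamma_\alpha\cdot(\Dt)^kP_\kappa\,v$. By symmetry it has no exponents in $Ws$, so all its exponents have length less than $|s|$. By (\ref{eq:pde}) and (F1), it is annihilated by $\nabla_\lambda^2-k(k-1)\sum_{\alpha>0}V_\alpha-(s,s)$. Expanding $V_\alpha$ in positive powers of $e^{-(\alpha,\lambda)}$ shows that an exponent maximizing $(\cdot,\rho)$ would have length $|s|$. Hence the difference vanishes.

By (F2), this is the identity with $w(s)$ as in (\ref{eq:w}), for $s=\kappa+k\rho$. Both sides are entire in $s$. By compactness of $\OO_\Lambda$ and (F3), both are bounded by a polynomial in $|s|$ times $e^{A|\Re s|}$. Carlson's theorem in the variables $(s,\alpha_i^\vee)-k$ extends the identity to all $s$.\qed

\begin{remark}
Taking $v=w_{k-1}$ in Step 2 gives another proof of \cite[Theorem 5.1]{Sun}.
\end{remark}

\section{Proofs of some technical lemmas}\label{sec:tech}

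\subsection{Proof of Lemma \ref{lem:conv}}\label{ss:conv}

Put $D_N=[0,\Lambda_1]$. Since the $r_l$ and $\vartheta_l$ decrease strictly, we have $|z-\nu|\gtrsim|z|+|\nu|$ for $z\in C_l$ and $\nu\in D_{l+1}$. In particular,
\begin{equation}\label{eq:crude}
|H_l|\lesssim\prod_j|y_j^l|^{-l}.
\end{equation}

We claim that $Q=\prod_{l<N}\big(|H_l|\prod_j\theta_j^{l+1}\big)$ is bounded. Fix $l$, and write $y=y^l$, $\xi=y^{l+1}$, and $\theta=\theta^{l+1}$. Reorder so that $|y_1|\ge\dots\ge|y_l|$ and $|\xi_1|\ge\dots\ge|\xi_{l+1}|$. For $z\in C_l$ and $t=|z|$, all the numbers $t+\xi_h$ lie in the sector $|\arg|\le\vartheta_1<\pi/2$. So for each $i$,
\[
|q_l(z)|\gtrsim\prod_h(t+|\nu_h^l|)\ge|q_l(-t)|=\prod_h|t+\xi_h|\cdot\Big|\sum_h\frac{\theta_h}{t+\xi_h}\Big|\gtrsim\theta_i\prod_{h\ne i}\max(t,|\xi_h|).
\]
Taking $z=y_j$ and $i=j+1$ gives $|q_l(y_j)|\gtrsim\theta_{j+1}|\xi_1\cdots\xi_j|\,|y_j|^{l-j}$. The product over $j$ yields
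\[
\prod_j|q_l(y_j)|\gtrsim|\Delta(\xi)\Delta(y)|\prod_h\theta_h.
\]
Multiplying these inequalities over $l$ proves the claim.

Now let $(k,s)$ range over a compact subset of the domain. Choose $\eta>0$ with $\eta\le\Re k$ and $N\eta\le\Re\sigma_l$ on this set. Then $Q^{\Re k}\lesssim Q^\eta$. All arguments are bounded, so by (\ref{eq:form}) and (\ref{eq:crude}) the absolute value of the integrand is
\[
\lesssim Q^\eta\prod_{l,j}(\theta_j^{l+1})^{-1}\prod_{l,j}|y_j^l|^{\Re\sigma_l-1}\lesssim\prod_{l,j}(\theta_j^{l+1})^{\eta-1}\prod_{l,j}|y_j^l|^{\eta-1}.
\]
This majorant is integrable and independent of $(k,s)$, which proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:loop}}\label{ss:loop}

Using principal branches, define
\[
\Phi(y)=\prod_{i<j}\Big(2-\frac{y_i}{y_j}-\frac{y_j}{y_i}\Big)^k\prod_{i,j}\Big(1-\frac{\nu_i}{y_j}\Big)^{-k}\frac{P_\kappa(y)}{y_1\cdots y_l}.
\]
This is a branch of $H^k\prod_jy_j^{k-1}P_\kappa(y)$. It is holomorphic wherever the $y_j$ are non-zero with distinct arguments and no $\nu_i/y_j$ lies in $[1,\infty)$. For a circle or convex polygon $\gamma$ with $0$ and the $\nu_i$ in its interior, put
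\[
I(\gamma)=\frac{1}{l!\,(2\pi\ii)^l}\int_{\gamma^l}\Phi(y)\,dy.
\]

Suppose first that $\gamma$ is a circle centered at $0$. By \cite[Section VI.10]{Mac}, the dual Jack polynomials $Q_{\kappa'}$ satisfy
\begin{gather*}
\prod_{i,j}(1-\nu_i/y_j)^{-k}=\sum_{\kappa'}P_{\kappa'}(\nu)Q_{\kappa'}(y^{-1}),\\
\frac1{l!}\int_{\gamma^l}P_\kappa(y)Q_{\kappa'}(y^{-1})\prod_{i<j}|1-y_i/y_j|^{2k}\prod_j\frac{dy_j}{2\pi\ii y_j}=\delta_{\kappa\kappa'}b_\kappa,
\end{gather*}
where $\kappa'$ ranges over partitions with at most $l$ parts. Hence $I(\gamma)=b_\kappa P_\kappa(\nu)$.

A general $\gamma$ can be deformed radially to a large circle. Apply Stokes' theorem to this homotopy on the region where the arguments of the $y_j$ differ pairwise by at least $\eps$. The additional boundary has bounded volume, and $\Phi=O(\eps^{2k})$ on it. Letting $\eps\to0$ gives $I(\gamma)=b_\kappa P_\kappa(\nu)$ again.

Finally, take $\gamma=\partial D_l-\eta$ for small $\eta>0$. By symmetry, we may drop $1/l!$ and integrate over the translate $\Conf_l-\eta$. When all points are on the vertical side, the $y_j$ and $y_j-\nu_i$ have positive real part and $\delta(y)>0$, so $\Phi$ agrees with the branch in the lemma. Any point of $\Conf_l$ can be joined to such a configuration by a path in $\Conf_l$. For small $\eta$, both branches are continuous along the translated path, so they agree on it. Thus $\Phi(y-\eta\one)$ converges pointwise on $\Conf_l$ to the integrand of the lemma as $\eta\to0$. It is uniformly bounded because $k\ge1$, and dominated convergence completes the proof.\qed

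\subsection{Proof of Proposition \ref{prop:spin}}\label{ss:spin}

Let $m\ge2$ and $c=m(m+1)$. All modules below are finite-dimensional. We first prove two lemmas about $\fsl_3$. Write $L_{a,b}$ for its irreducible modules, so that $L_{3m,0}=\Sym^{3m}\CC^3$, and let the matrix units $E_{ij}$ act through their traceless parts.

\begin{lemma}\label{lem:a2}
Let $v$ have spin $m$ for $\fsl_3$, and let $S$ be the module it generates. Then $S$ is $L_{3m,0}$, $L_{0,3m}$, or their direct sum. The vector $t=E_{li}E_{ij}E_{jl}v$ is the same for all orderings $(i,j,l)$ of $\{1,2,3\}$, and $2t\ne cv$.
\end{lemma}
\begin{proof}
Put $A_+=E_{12}E_{23}$, $A_-=E_{32}E_{21}$, and $A_0=[E_{31},A_+]=E_{32}E_{23}-E_{12}E_{21}$. Since $A_0v=0$, we have $E_{31}A_+v=A_+E_{31}v$. After permuting indices, this shows that $t$ is invariant under cyclic shifts of the ordering. It is invariant under reversal because
\[
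0=[E_{13}E_{31},A_0]v=2A_+E_{31}v-2E_{13}A_-v.
\]
As $E_{13}$ commutes with $A_+$, we get $E_{13}t=cA_+v$. Writing $A_+=E_{23}E_{12}+E_{13}$ gives $A_-A_+v=c^2v+t$. Hence
\begin{equation}\label{eq:quad}
A_-E_{13}t=c^3v+ct.
\end{equation}

Each non-zero projection of $v$ to an irreducible summand has spin $m$, so consider the case where $S$ is irreducible. The quadratic Casimir acts on $v$ by a scalar depending only on $c$. The cubic Casimir $\sum E_{ij}E_{jl}E_{li}$ sends $v$ to $6t$ plus a universal multiple of $cv$. So $t=\tau v$ for a scalar $\tau$, and $\tau$ determines $S$. Since $A_-E_{13}v=t$, equation (\ref{eq:quad}) gives $\tau^2=c^3+c\tau$. Its roots $c(m+1)$ and $-cm$ are the values of $\tau$ in $L_{3m,0}$ and $L_{0,3m}$, and neither equals $c/2$. These two modules have one-dimensional zero weight spaces, so in general each occurs at most once in $S$.
\end{proof}

\begin{lemma}\label{lem:tensor}
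In the setting of Lemma \ref{lem:a2}, let $B:\fsl_3\otimes S\to V$ be an equivariant map with $B(h\otimes v)=0$ for all diagonal $h$. Then there is an equivariant map $\phi:S\to V$ with $B(x\otimes w)=x\,\phi(w)$ for all $x$ and $w$.
\end{lemma}
\begin{proof}
We have
\[
\fsl_3\otimes L_{3m,0}=L_{3m,0}\oplus L_{3m+1,1}\oplus L_{3m-1,2}\oplus L_{3m-2,1}.
\]
Because $m\ge2$, the first index exceeds the second in each summand. So no summand occurs in $\fsl_3\otimes L_{0,3m}$, and the hypothesis holds separately for each summand of $S$. Twisting by an outer automorphism if necessary, we may assume $S=\Sym^{3m}\CC^3$ and $v=(x_1x_2x_3)^m$.

The zero weight space of the image of $B$ is spanned by $\beta_{ij}=B(E_{ij}\otimes E_{ji}v)$ for $i\ne j$. Applying $E_{ij}E_{ji}$ to $B((E_{ii}-E_{jj})\otimes v)=0$ gives $\beta_{ij}=\beta_{ji}$. Computing with $E_{ij}=x_i\partial_j$ gives
\[
E_{13}E_{31}\beta_{12}=m^2\beta_{12}+m\beta_{32},\qquad E_{13}E_{31}\beta_{21}=(m+1)^2\beta_{21}-(m+1)\beta_{23}.
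\]
Subtracting yields $\beta_{12}=\beta_{23}$, and by symmetry all $\beta_{ij}$ are equal. The zero weight space of the image thus has dimension at most $1$. The last three summands above have zero weight spaces of dimensions $2$, $3$, and $2$, so $B$ kills them. Their sum is the kernel of the action map $\fsl_3\otimes S\to S$, and $B$ factors through that map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spin}]
A connected Dynkin diagram not of type $A$ contains $D_4$, $G_2$, or $B_2$, so it suffices to treat these three cases. Suppose $v\in V$ has spin $m$. By projecting, we may assume that $V$ is irreducible.

\noindent\textit{1. Type $D_4$:} Let $e_0,f_0$ be the Chevalley generators at the central node, and let $e_i,f_i$ for $i=1,2,3$ be the others. Put
\[
z_i=[f_0,f_i](e_ie_0+e_0e_i)v.
\]
For $i\ne j$, identify $(e_i,e_0,e_j)$ with $(E_{12},E_{23},E_{34})$ in $\fsl_4$. Write $t_{abd}$ for the vector of Lemma \ref{lem:a2} attached to the indices $\{a,b,d\}$. Then $z_i=2t_{123}-cv$ and $z_j=-(2t_{234}-cv)$.

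Apply Lemma \ref{lem:tensor} to the copy of $\fsl_3$ with indices $\{1,3,4\}$ and the map $B(E_{ab}\otimes w)=E_{a2}E_{2b}w$. For distinct $a,b\in\{1,3,4\}$, we obtain $t_{a2b}=E_{ba}E_{ab}\phi(v)=c\,\phi(v)$. So $t_{123}=t_{234}$, and $z_i=-z_j$ for all $i\ne j$. With three outer nodes this forces $z_1=0$, which contradicts Lemma \ref{lem:a2}.

\noindent\textit{2. Type $G_2$:} Write $\fg=\fsl_3\oplus U\oplus U^*$. Let $a_i$ be the standard basis of $U$, with weights $\epsilon_i$, and let $b_i$ be the dual basis, scaled so that $[a_i,b_i]$ is a coroot. Then $a_ib_iv=cv$ for each $i$, and $\sum_ia_ib_i$ acts on $S$ by $3c$. Lemma \ref{lem:tensor} gives
\begin{equation}\label{eq:g2}
a_ib_jw=E_{ij}\phi(w)+c\,\delta_{ij}w\qquad\text{for }w\in S.
\end{equation}
Exchanging the roles of $U$ and $U^*$ if necessary, we may assume that $S$ has a summand $S_0\simeq\Sym^{3m}U$. Put $S_1=S_0+\phi(S_0)$.

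We claim that each $a_ib_j$ preserves $S_1$. The operator $\sum_ib_ia_i$ is a linear combination of the quadratic Casimirs of $\fg$ and $\fsl_3$, so it preserves the $\fsl_3$-submodule $U^*S_0$. By (\ref{eq:g2}), for $w\in S_0$ we have
\[
\sum_ib_iE_{ij}\phi(w)=\Big(\sum_ib_ia_i-c\Big)b_jw\in U^*S_0.
\]
The endomorphism $b_j\otimes w\mapsto\sum_ib_i\otimes E_{ij}w$ of $U^*\otimes S_0$ has eigenvalues $-m$ and $2m+2$, as one sees from $E_{ij}=x_i\partial_j-m\delta_{ij}$. It is invertible, so $U^*\phi(S_0)\subset U^*S_0$. Hence $UU^*S_1\subset UU^*S_0\subset S_1$, which proves the claim.

Next, we have
\[
[a_2b_1,a_3b_1]=[a_2,a_3]b_1^2+[b_1,a_3]a_2b_1-[b_1,a_2]a_3b_1,
\]
because $[b_1,a_3]\in\CC E_{31}$ commutes with $a_2$ and $[b_1,a_2]\in\CC E_{21}$ commutes with $a_3$. Since $[a_2,a_3]$ is a non-zero multiple of $b_1$, the operator $b_1^3$ preserves $S_1$. A highest weight vector $w\in S_0$ has weight $3m\epsilon_1$, which is weight $6m$ for the $\fsl_2$ generated by $a_1$ and $b_1$. So $b_1^{6m}w$ is a non-zero vector in $S_1$ of weight $-3m\epsilon_1$. This is not a weight of $\Sym^{3m}U$, a contradiction.

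\noindent\textit{3. Type $B_2$:} Write $\so_5=\so_4\oplus U$, and let $(a,b)$ be the highest weight of $V$ in the standard coordinates. The restriction of $V$ to $\so_4$ is the multiplicity-free sum of the modules $V(p,q)$ with $a\ge p\ge b\ge|q|$. By the formulas of Gelfand-Tsetlin \cite{GT}, the subspace $U\cdot V(p,q)$ contains each of $V(p\pm1,q)$ and $V(p,q\pm1)$ which occurs in $V$. Under $\so_4=\fsl_2\oplus\fsl_2$, the module $V(p,q)$ has spins $(\frac{p+q}2,\frac{p-q}2)$. So $v$ generates $S=V(2m,0)$ under $\so_4$.

Consider the multiplication map $U\otimes U\otimes S\to V$. The summands of $U\otimes U$ have spins $(1,1)$, $(1,0)$, $(0,1)$, and $(0,0)$. The zero weight vector $\zeta$ of the first acts as a multiple of $\Omega_{\epsilon_1}-\Omega_{\epsilon_2}$, where $\epsilon_1,\epsilon_2$ are the positive short roots. Thus $\zeta\otimes v$ is in the kernel.

For $\fsl_2$, the tensor product of zero weight vectors of spins $1$ and $m$ has non-zero components of spins $m\pm1$. So $\zeta\otimes v$ has non-zero components of spins $(m+1,m-1)$ and $(m-1,m-1)$. Each of these types occurs only once in $U\otimes U\otimes S$. Therefore $U\cdot U\cdot S$ contains neither $V(2m,2)$ nor $V(2m-2,0)$. But the Gelfand-Tsetlin formulas show that it contains the first if $b\ge2$. They show that it contains the second if $b\le1$, since $2m-2\ge b$ in that case. This contradiction completes the proof.
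\end{proof}

\end{document}
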